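\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\conv}{conv}

\title[The free Banach lattice by separation]{The free Banach lattice by separation of two convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B42, 46A40}
\keywords{Free Banach lattice; separation theorem; order interval; Nakano property}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Avil\'es, Rodr\'iguez and Tradacete which describes the free Banach lattice over a Banach space, together with its norm. The proof rests on the distributive law and one application of the Hahn--Banach separation theorem. It uses neither free vector lattices nor the duality or representation theory of Banach lattices. Brief proofs of the three principal applications in their paper are also included.
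\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give an elementary proof of the main theorem of A.~Avil\'es, J.~Rodr\'iguez and P.~Tradacete \cite[Theorem~2.4]{ART}. Extending work of B.~de~Pagter and A.W.~Wickstead \cite{dePW}, they associated with each Banach space $E$ a Banach lattice $FBL[E]$ of functions on $E^*$, normed by
\begin{equation}\label{eq:norm}
\|f\|:=\sup\Big\{\sum_{k=1}^n|f(x_k^*)|:\ n\in\mathbb N,\ x_k^*\in E^*,\ \sup_{x\in B_E}\sum_{k=1}^n|x_k^*(x)|\le 1\Big\},
\end{equation}
and a linear isometry $\phi_E:E\to FBL[E]$. Their theorem says that this lattice is free over $E$: each operator $T$ from $E$ into a Banach lattice $X$ factors as
$$
\xymatrix{E\ar_{\phi_E}[d]\ar[rr]^T&&X\\ FBL[E]\ar_{\hat T}[urr]&&}
$$
for exactly one lattice homomorphism $\hat T$, and $\|\hat T\|=\|T\|$.

The proof in \cite{ART} has two stages. First $T$ is extended algebraically, by the theory of free vector lattices \cite{Baker,Bleier}. Then the extension is estimated, by decomposing positive functionals on $X$ and applying the Riesz--Kantorovich formulas. V.G.~Troitsky \cite{Tro} later obtained the free Banach lattice by completing the free vector lattice under a maximal lattice norm. This gives existence quickly, but does not by itself give formula \eqref{eq:norm}. Another proof of the formula comes from its $p$-convex version \cite{JLTTT}. As presented in \cite[Section~2]{OTTT}, it passes from $X$ to a space $L_p(\mu)$ with the help of Kakutani's representation theorem, and from there to $\ell_p^n$ by conditional expectations. The theorem has also been formalized recently \cite{ML}.

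The proof in Section~\ref{s:main} has a single stage. We write a lattice expression as a supremum of $n$ infima and separate two convex subsets of $E^n$. The $n$ coordinates of the separating functional are the functionals $x_k^*$ required in \eqref{eq:norm}. The resulting inequality shows at once that $\hat T$ is well defined and that it has the right norm. The dual of $X$ never appears, and the estimate involves no approximation.

Two ideas are borrowed. Assigning one functional to each term of a supremum comes from the proof in \cite{ART}. Studying lattice expressions by separating convex hulls goes back to R.D.~Bleier's work on free vector lattices \cite{Bleier}; see also M.~de~Jeu \cite{deJeu} and D.~Mu\~noz-Lahoz \cite[Section~3.1]{ML}. There it yields the qualitative fact that an expression which vanishes on $\R$ vanishes in every vector lattice. The point added here is that separating a \emph{product} of convex hulls from a suitable ball yields the sharp norm estimate.

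Sections~\ref{s:intervals}--\ref{s:wcg} are not needed for the main theorem. They treat the applications by which \cite{ART} answered questions of de~Pagter and Wickstead and of J.~Diestel. The proofs for order intervals (Theorem~\ref{t:intervals}) and for the Nakano property (Theorem~\ref{t:nakano}) are considerably shorter than the original ones. The proof of Theorem~\ref{t:wcg} is the original argument in discrete form.

\subsection*{Terminology}
Scalars are real and operators are bounded and linear. Sublattices are understood to be linear subspaces, and lattice homomorphisms to be linear. We write $B_E$ for the closed unit ball of $E$ and $\conv(A)$ for the convex hull of $A$. By the \emph{separation theorem} we mean the following form of \cite[Theorem~3.4(a)]{Rudin}: if $U$ and $C$ are disjoint convex subsets of a normed space, with $U$ open and $0\in U$, then there is a continuous linear functional which is $<1$ on $U$ and $\ge1$ on $C$.

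\section{The universal property}\label{s:main}

Fix a Banach space $E$. Let $H_0[E]$ be the set of those $f:E^*\to\R$ which satisfy $f(\lambda x^*)=\lambda f(x^*)$ for all $\lambda\ge0$ and for which \eqref{eq:norm} is finite. Taking $n=1$ in \eqref{eq:norm} gives
\begin{equation}\label{eq:point}
|f(x^*)|\le\|f\|\,\|x^*\|,
\end{equation}
so $H_0[E]$ is a normed lattice under the pointwise operations. It is complete: a Cauchy sequence $(f_i)$ has a pointwise limit $f$ by \eqref{eq:point}, and $\|f-f_i\|\le\sup_{j\ge i}\|f_j-f_i\|$ by \eqref{eq:norm}. For $x\in E$, the function $\delta_x(x^*):=x^*(x)$ satisfies $\|\delta_x\|\le\|x\|$ by \eqref{eq:norm} and $\|\delta_x\|\ge\|x\|$ by \eqref{eq:point}.

\begin{defn}[\cite{ART}]
$FBL[E]$ is the closure in $H_0[E]$ of the sublattice generated by $\{\delta_x:x\in E\}$, and $\phi_E:E\to FBL[E]$ is the linear isometry $x\mapsto\delta_x$.
\end{defn}

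We need one standard piece of algebra, whose proof we recall.

\begin{lem}\label{l:form}
The sublattice generated by a linear subspace $V$ of a vector lattice consists of the elements $\bigvee_{k=1}^n\bigwedge_{v\in A_k}v$, where $A_1,\dots,A_n\sub V$ are finite and non-empty.
\end{lem}

\begin{proof}
By distributivity, these elements form the smallest set $L\supseteq V$ which is closed under $\vee$ and $\wedge$. We must see that $L$ is a linear subspace. A map which preserves or interchanges $\vee$ and $\wedge$, and sends $V$ into $L$, also sends $L$ into $L$. This applies to multiplication by a scalar. It applies to translation by an element of $V$, so $V+L\sub L$. Hence it applies to translation by an element of $L$, so $L+L\sub L$.
\end{proof}

\begin{thm}[Avil\'es--Rodr\'iguez--Tradacete]\label{t:main}
For every Banach lattice $X$ and every operator $T:E\to X$, exactly one lattice homomorphism $\hat T:FBL[E]\to X$ satisfies $\hat T\circ\phi_E=T$. Its norm is $\|T\|$.
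\end{thm}

\begin{proof}
Uniqueness holds because the $\delta_x$ generate a dense sublattice and lattice homomorphisms between Banach lattices, being positive, are continuous. For the rest we may assume that $\|T\|=1$. Give $FBL[E]\times X$ the coordinatewise order, and let $G$ be the sublattice generated by the subspace $\{(\delta_x,Tx):x\in E\}$.

\smallskip
\emph{Claim.} If $(f,u)\in G$, then $\|u\|\le\|f\|$.
\smallskip

Granting this, $(0,u)\in G$ forces $u=0$. So $G$ is the graph of a contractive lattice homomorphism, defined on the sublattice generated by the $\delta_x$ and sending $\delta_x$ to $Tx$. Its continuous extension to $FBL[E]$ is the required $\hat T$, and $1=\|\hat T\circ\phi_E\|\le\|\hat T\|\le1$.

\smallskip
\emph{Proof of the Claim.} The case $u=0$ is trivial. Otherwise, passing to a multiple of $(|f|,|u|)$, we may assume that $u\ge0$ and $\|u\|=1$. Lemma~\ref{l:form}, applied in the product, gives finite non-empty sets $A_1,\dots,A_n\sub E$ such that
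$$
f=\bigvee_{k=1}^n\bigwedge_{a\in A_k}\delta_a
\qquad\text{and}\qquad
u=\bigvee_{k=1}^n\bigwedge_{a\in A_k}Ta.
$$
Consider the following subsets of $E^n$:
$$
U:=\Big\{z\in E^n:\ \Big\|\bigvee_{k=1}^n|Tz_k|\Big\|<1\Big\},
\qquad
C:=\conv(A_1)\times\dots\times\conv(A_n).
$$
The first is the open unit ball of a continuous seminorm, and the second is convex. They are disjoint: if $z\in C$, then $Tz_k\ge\bigwedge_{a\in A_k}Ta$ for each $k$, and so $\bigvee_k|Tz_k|\ge u\ge0$. By the separation theorem there are $x_1^*,\dots,x_n^*\in E^*$ with
$$
\sum_{k=1}^nx_k^*(z_k)<1\quad\text{for }z\in U,
\qquad\quad
\sum_{k=1}^nx_k^*(z_k)\ge1\quad\text{for }z\in C.
$$
If $\|x\|<1$, then $(\pm x,\dots,\pm x)\in U$ for every choice of signs, so $\sum_k|x_k^*(x)|<1$. Thus $x_1^*,\dots,x_n^*$ may be used in \eqref{eq:norm}, and
$$
\|f\|\ \ge\ \sum_{k=1}^nf(x_k^*)\ \ge\ \sum_{k=1}^n\min_{a\in A_k}x_k^*(a)\ \ge\ 1,
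$$
where the last inequality holds because $A_1\times\dots\times A_n\sub C$.
\end{proof}

\section{Order intervals}\label{s:intervals}

The next result is \cite[Theorem~3.2]{ART}. As in that paper, we truncate generators so that they fall into the given interval. Choosing them recursively makes it unnecessary to construct a separated set in a quotient space.

\begin{thm}\label{t:intervals}
If $f\le g$ are distinct elements of $FBL[E]$, then the order interval $[f,g]$ and the space $E$ have equal density characters.
\end{thm}

\begin{proof}
Let $\kappa$ be the density character of $E$. That of $[f,g]$ is infinite, and it is at most $\kappa$ by Lemma~\ref{l:form}. So we may assume that $\kappa$ is uncountable. Since $f$ and $g$ are limits of sequences of lattice expressions in the generators, there is a countable set $D\sub E$ such that $f(x^*)$ and $g(x^*)$ depend only on $x^*|_D$.

Fewer than $\kappa$ vectors cannot span a dense subspace of $E$. Hence we can choose recursively, for $\alpha<\kappa$, a norm-one functional $y_\alpha^*$ vanishing on $D\cup\{y_\beta:\beta<\alpha\}$ and a vector $y_\alpha\in B_E$ with $y_\alpha^*(y_\alpha)\ge\frac12$. Put $h_\alpha:=(\delta_{y_\alpha}\vee f)\wedge g\in[f,g]$.

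Take $x^*\in B_{E^*}$ with $f(x^*)<g(x^*)$, and let $t:=2(1+|f(x^*)|+|g(x^*)|)$. Then
$$
h_\alpha(x^*+ty_\alpha^*)=g(x^*)\qquad\text{and}\qquad h_\alpha(x^*-ty_\alpha^*)=f(x^*),
$$
whereas $h_\beta$ takes equal values at these two points if $\beta<\alpha$. By \eqref{eq:point},
$$
\|h_\alpha-h_\beta\|\ge\frac{g(x^*)-f(x^*)}{2(1+t)}\qquad\text{for all }\beta<\alpha<\kappa.
$$
So every dense subset of $[f,g]$ has at least $\kappa$ elements.
\end{proof}

\section{The strong Nakano property}\label{s:nakano}

Let $A$ be a non-empty set and $(e_a)_{a\in A}$ the unit vector basis of $\ell_1(A)$. The following result is \cite[Theorem~4.11]{ART}. The proof given there constructs a maximal function by Zorn's lemma, separates two convex sets in $\ell_\infty(A)$, and removes the singular part of the functional obtained. We keep only the separation, and carry it out in $c_0(A)$.

\begin{thm}\label{t:nakano}
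Every non-empty, upwards directed, norm bounded set $\mathcal F$ of positive elements of $FBL[\ell_1(A)]$ has an upper bound of norm $\sup_{f\in\mathcal F}\|f\|$.
\end{thm}

\begin{proof}
We may assume that the supremum is $1$. Regard $c_0(A)$ as a subspace of $\ell_1(A)^*=\ell_\infty(A)$ and put
$$
C:=\Big\{\sum_{k=1}^n|x_k^*|:\ n\in\mathbb N,\ x_k^*\in c_0(A),\ \sum_{k=1}^nf(x_k^*)\ge1\text{ for some }f\in\mathcal F\Big\}.
$$
This set is convex, because $\mathcal F$ is directed and its members are positively homogeneous. It misses the open unit ball of $c_0(A)$, because for $f\in\mathcal F$ formula \eqref{eq:norm} gives
$$
\sum_{k=1}^nf(x_k^*)\le\sup_{x\in B_{\ell_1(A)}}\sum_{k=1}^n|x_k^*(x)|\le\Big\|\sum_{k=1}^n|x_k^*|\Big\|_\infty.
$$
By the separation theorem, some $\varphi\in c_0(A)^*=\ell_1(A)$ with $\|\varphi\|\le1$ is $\ge1$ on $C$. Then $g:=\sum_{a\in A}|\varphi(a)|\,|\delta_{e_a}|$ is a positive element of $FBL[\ell_1(A)]$ with $\|g\|\le1$.

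Let $f\in\mathcal F$. If $x^*\in c_0(A)$ and $f(x^*)>0$, then $|x^*|/f(x^*)\in C$, whence $f(x^*)\le\langle\varphi,|x^*|\rangle\le g(x^*)$. Thus $f\le g$ on $c_0(A)$. By \eqref{eq:point}, on $B_{\ell_\infty(A)}$ both functions are uniform limits of lattice expressions in the generators, hence $w^*$-continuous. As $B_{c_0(A)}$ is $w^*$-dense in that ball, $f\le g$ everywhere. So $g$ is an upper bound of $\mathcal F$, which also forces $\|g\|=1$.
\end{proof}

\section{Weakly compactly generated Banach lattices}\label{s:wcg}

Diestel asked whether a Banach lattice in which a weakly compact set generates a dense sublattice must be weakly compactly generated (WCG), that is, the closed linear span of a weakly compact set. We end with the counterexample of \cite[Theorem~5.4 and Corollary~5.5]{ART}, reading the Rademacher estimate of that paper directly from \eqref{eq:norm}.

\begin{thm}\label{t:wcg}
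Let $E=\ell_p(\Gamma)$ with $1<p\le2$. Then $FBL[E]$ contains an isomorphic copy of $\ell_1(\Gamma)$, and a weakly compact set which generates a dense sublattice. If $\Gamma$ is uncountable, then $FBL[E]$ embeds isomorphically in no WCG space.
\end{thm}

\begin{proof}
Let $f=\sum_\gamma a_\gamma|\delta_{e_\gamma}|$ be a finite sum and $P:=\{\gamma:a_\gamma>0\}$. For $\varepsilon\in\{-1,1\}^P$ put $x_\varepsilon^*(x):=2^{-|P|}\sum_{\gamma\in P}\varepsilon_\gamma x(\gamma)$. The Cauchy--Schwarz inequality and the orthogonality of the signs give $\sum_\varepsilon|x_\varepsilon^*(x)|\le\|x\|_2\le\|x\|_p$. Hence $\|f\|\ge\sum_\varepsilon f(x_\varepsilon^*)=\sum_{\gamma\in P}a_\gamma$. Applying this to $-f$ as well, we get
$$
\frac12\sum_\gamma|a_\gamma|\le\|f\|\le\sum_\gamma|a_\gamma|,
$$
so the $|\delta_{e_\gamma}|$ span a copy of $\ell_1(\Gamma)$. By reflexivity, $\phi_E(B_E)$ is the required weakly compact set. Finally, closed subspaces of WCG spaces are weakly Lindel\"of \cite[Theorem~14.31]{FHHMZ}. For uncountable $\Gamma$ the space $\ell_1(\Gamma)$ is not, since its unit vector basis is weakly closed and weakly discrete.
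\end{proof}

\end{document}
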